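\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\jet}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
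\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

\title{Time-ordered exponentials in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a holomorphic linear differential system of dimension $n$ and
norm at most $M$ can be exactly diagonalized on a covering by discs, in such
a way that the number of discs and the logarithms of the condition numbers
are bounded by a polynomial in both $n$ and $\log M$. Nothing is assumed
about eigenvalues or turning points. As an application, we show that the
time-ordered exponential of a stable (for instance, skew-Hermitian) matrix
polynomial can be approximated in deterministic polynomial time, when the
dimension, the degree and the binary coefficients are all part of the input.
The proof rests on a two-point maximum principle, applied to the adjoint system.
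\end{abstract}

\section*{Introduction}

The exponential of a constant matrix $A$ can be computed by repeated
squaring, with a number of squarings logarithmic in $\|A\|$.
For skew-Hermitian $A$ this is a polynomial time algorithm, so one can follow
an autonomous $n$-level quantum system through exponentially many
oscillations. For a system $y' = A(t)y$ with variable coefficients there is
nothing to square. General purpose methods take steps of length about
$1/\|A\|$, and their cost is exponential in the number of digits of $A$.
The classical substitute is the Liouville--Green (or WKB) method, which writes
a fundamental matrix as a slowly varying matrix times a diagonal matrix of
exponentials. It breaks down at the \emph{turning points}, where eigenvalues
of $A$ collide. (See \cite{wasow} for an account of the resulting difficulties.)

This paper settles the question of whether the propagator, or
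\emph{time-ordered exponential}, of a stable system with polynomial
coefficients can nonetheless be computed in polynomial time.
It can, even when the dimension is part of the input.
We describe the analytic half of the argument and the algorithmic half in turn.

\subsection{Uniform diagonalization}

Let $A$ be an $n \times n$ matrix function which is holomorphic and of norm
at most $M$ on $|z| \leq 3$. In \S\ref{sec:max}--\ref{sec:diag} we show that
the unit disc is covered by $(n+\log M)^{O(1)}$ discs, on each of which
$y' = Ay$ has a fundamental matrix
\[
G(z) \diag(e^{q_1(z)},\dots,e^{q_n(z)}), \qquad
\log \|G^{\pm 1}\| \leq (n + \log M)^{O(1)},
\]
with $G$ and the $q_j$ holomorphic (Theorem~\ref{T:cover}). The exponents
are absolute constants.

The main difficulty is the dependence on $n$. The usual reduction separates
the eigenvalues into clusters, block diagonalizes, and starts again in each
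block. It has up to $n-1$ levels, each with turning points of its own,
so the losses multiply. We avoid recursion altogether. The high order jets
of the solutions define a holomorphic curve in a Grassmannian, which moves
slowly away from polynomially many points. Where it moves slowly,
Plancherel's theorem shows that every solution is controlled on a thin lens
by its values at the two vertices (Theorem~\ref{T:two point}).
We apply this to the adjoint system $X' = [A,X]$. The singular value
decomposition of the propagator between the vertices supplies $n$ idempotent
solutions which have norm $1$ at both vertices. They are therefore bounded on
the lens, and they diagonalize the system in one step.

\subsection{Application to complexity}

In \S\ref{sec:cert}--\ref{sec:main} we take $A(t)$ to be a matrix polynomial
over $\QQ(i)$, of total bit length $\ell$, with propagator $U(t,t')$.
Suppose that $\|U(t,t')\| \leq \kappa$ for $0 \leq t' \leq t \leq 1$.
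We compute $U(1,0)$ to within $2^{-p}$ in deterministic time polynomial in
$\ell$, $\log \kappa$ and $p$ (Theorem~\ref{T:main}). With no stability
hypothesis at all, we obtain a small backward error
(Theorem~\ref{T:backward}). It follows that one can compute in polynomial time
the evolution under a polynomial Hamiltonian up to an exponentially large time,
the transition probabilities of stiff inhomogeneous Markov chains, and iterated
oscillatory integrals of arbitrary depth.

Earlier work follows two lines. The first concerns bit complexity.
For a \emph{fixed} equation, there are algorithms of quasilinear cost in $p$
\cite{chudnovsky, vdh1}, and van der Hoeven \cite{vdh2} has studied uniformity
in the point of evaluation. For a variable, possibly nonlinear equation,
Pouly and Gra\c{c}a \cite{pouly-graca} give a bound which is polynomial in the
length of the time interval and in the magnitude of the coefficients,
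rather than in their logarithms.

The second line seeks a cost independent of the frequency. It includes
adiabatic integrators \cite{jahnke-lubich} and methods based on slowly varying
phase functions. For second order equations without turning points, an
existence theorem for such phase functions was proved by Heitman, Bremer and
Rokhlin \cite{hbr}. Solvers have been given for second order equations with
turning points \cite{bremer}, for nondegenerate scalar equations of higher
order \cite{aubry-bremer}, and for systems \cite{hu-bremer}. The last paper, by
Hu and Bremer, is the closest to ours. It assumes that the eigenvalues are
distinct outside a finite set, and supports its cost claims by experiments.
It also reports that the conditioning of its transformation matrices
deteriorates as the dimension grows, and leaves open the construction of
robust solvers for systems. None of these works gives a bound
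polynomial in $n$ and $\log \|A\|$.

\subsection{Further remarks}

Several devices in the proof are borrowed. Imposing a condition on the adjoint
system, and extracting a decomposition from its horizontal idempotents, is a
technique used for formal connections in \cite[Theorem~4.4.2]{kedlaya}.
The passage from a two-point estimate to a splitting, by way of singular
vectors, resembles the construction of dichotomies by de Hoog and
Mattheij \cite{dehoog-mattheij}. Solutions of the adjoint system are the
dynamical invariants of Lewis and Riesenfeld \cite{lewis-riesenfeld}.
We search for them among polynomials, in the manner of Levin \cite{levin},
and we make approximately horizontal projectors exactly horizontal by a formula
of Kato \cite{kato}.

The exponents in our polynomial bounds are large, and we have not tried to
optimize them. We make no claim that the algorithm is practical as it stands.

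\section{A two-point maximum principle}
\label{sec:max}

In this section we bound the solutions of a linear system on a two-dimensional
region in terms of their values at two points.

\setcounter{theorem}{0}
\begin{convention}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm,
and $\|\cdot\|_F$ for the Frobenius norm. The closed disc of center $c$ and
radius $r$ is $\Delta(c,r)$. A function is holomorphic on a closed set if it is
so on a neighborhood. The symbol $\log$ denotes the logarithm to base $2$.
\end{convention}

\begin{hypothesis}
Throughout \S\ref{sec:max}, let $\calA$ be a holomorphic $m \times m$ matrix
function on $\Delta(0,3)$ with $\|\calA\| \leq M$, where $M \geq 2$.
A quantity is \emph{polynomially bounded} if it is at most $(m + \log M)^C$
for an absolute constant $C$.
\end{hypothesis}

\subsection{Weighted jets}

We choose a norm on jets which distinguishes the exponentials $e^{\lambda z}$
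at all relevant scales of $|\lambda|$ simultaneously.

\begin{notation} \label{N:weights}
Put $\eta = (64m)^{-2}$ and $h = 2^{34} m^5$. Let $J$ be the least positive
integer with $J \geq 9 + 4 \log(3h(J+1)M)$, and put
\[
s = h(J+1), \qquad \Lambda = 3sM.
\]
Then $J$, $s$ and $\log \Lambda$ are polynomially bounded. Define
$\vartheta_0,\dots,\vartheta_s > 0$ by
\[
\Theta(t) = \prod_{j=0}^J (1 + 4^{-j}t)^h = \sum_{k=0}^s \vartheta_k^2 t^k.
\]
The $\vartheta_k^2$ are the elementary symmetric functions of $s$ numbers in
$[4^{-J},1]$. In particular $\vartheta_{k+1} \leq \vartheta_1\vartheta_k$, and
\begin{equation} \label{eq:weights}
\vartheta_0 = 1, \qquad \vartheta_1 \geq 1, \qquad
\vartheta_{k+1} \leq s \vartheta_k, \qquad
2^{-Js} \leq \vartheta_k \leq 2^s.
\end{equation}
\end{notation}

\begin{defn}
Let $\calH = (\CC^m)^{s+1}$, with its standard inner product. The
\emph{weighted jet} of a $\CC^m$-valued function $f$ of one real or complex
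variable is
\[
\jet f = (\vartheta_k f^{(k)})_{k=0}^s.
\]
For $\lambda \in \CC$ and $u \in \CC^m$, put
\[
\be(\lambda,u) = \Theta(|\lambda|^2)^{-1/2} (\vartheta_k \lambda^k u)_{k=0}^s \in \calH.
\]
This vector has norm $|u|$.
\end{defn}

\begin{lemma} \label{L:orthogonal}
Suppose that $1 \leq |\lambda| \leq 2^J$ and $|\mu - \lambda| > \eta|\lambda|$.
Then for any unit vectors $u,v$, we have
$|\langle \be(\lambda,u), \be(\mu,v) \rangle| \leq 1/(8m)$.
\end{lemma}
\begin{proof}
Put $a_j = 2^{-j}\lambda$ and $b_j = 2^{-j}\mu$. By the identity
$|1 + a\bar{b}|^2 + |a-b|^2 = (1+|a|^2)(1+|b|^2)$, the inner product has
absolute value at most
\[
\frac{|\Theta(\lambda\bar{\mu})|}{\Theta(|\lambda|^2)^{1/2}\Theta(|\mu|^2)^{1/2}}
= \prod_{j=0}^J (1 - \chi_j^2)^{h/2}, \qquad
\chi_j = \frac{|a_j - b_j|}{(1+|a_j|^2)^{1/2}(1+|b_j|^2)^{1/2}}.
\]
Choose $j$ with $1/2 \leq |a_j| \leq 1$, and put $x = |a_j - b_j| > \eta/2$.
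Then $\chi_j \geq x/(2+2x) \geq \eta/6$. The product is thus at most
$\exp(-h\eta^2/72) \leq e^{-8m}$.
\end{proof}

\subsection{The spectrum of a subspace}

\begin{defn}
Let $V \subseteq \calH$ be a subspace, with orthogonal projector $P_V$.
Its \emph{spectrum} $\Sigma(V)$ is the set of $\lambda \in \CC$ for which
$|P_V \be(\lambda,u)| > 1/2$ for some unit vector $u$.
\end{defn}

\begin{defn}
Let
\[
S_m = \left\{ \frac{16m + il}{16m - il}: l = 0,\dots,16m-1 \right\} \subset \QQ(i).
\]
These are $16m$ points of the unit circle. Their arguments
$2\arctan(l/(16m))$ lie in $[0,\pi/2]$ and differ pairwise by at least $1/(16m)$.
\end{defn}

\begin{prop} \label{P:line}
Suppose that $\dim V = m$ and $\Sigma(V) \subseteq \Delta(0,2^J)$. Then for some
$\zeta \in S_m$, the set $\zeta\Sigma(V)$ is disjoint from the line
$\Real \lambda = 1$.
\end{prop}
\begin{proof}
Choose points $\lambda_1,\lambda_2,\dots$ of
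$\Sigma(V) \cap \{|\lambda| \geq 1\}$ for as long as possible, each lying
outside the discs $\Delta(\lambda_l,\eta|\lambda_l|)$ attached to its
predecessors. Suppose that we obtain $8m$ points. Pick unit vectors
$\be_l = \be(\lambda_l,u_l)$ with $|P_V\be_l| > 1/2$. By
Lemma~\ref{L:orthogonal}, their Gram matrix has norm at most $2$, and hence so
does $\sum_l \be_l\be_l^*$. Then
\[
2m < \sum_{l=1}^{8m} |P_V \be_l|^2 = \Trace\Bigl(P_V \sum_l \be_l \be_l^*\Bigr) \leq 2m,
\]
which is absurd. So $\Sigma(V) \cap \{|\lambda| \geq 1\}$ is covered by
fewer than $8m$ discs $\Delta(\lambda_l,\eta|\lambda_l|)$.

If $\zeta\Delta(\lambda_l,\eta|\lambda_l|)$ meets the line, then
$\cos(\arg\zeta + \arg\lambda_l)$ is within $\eta$ of $1/|\lambda_l|$.
On a subinterval of $[0,\pi]$ of length $x$, the cosine varies by at least
$2\sin^2(x/2) \geq 2x^2/\pi^2$. Thus $\zeta$ is confined to two arcs, each of
length at most $\pi\sqrt{\eta} < 1/(16m)$. Each disc therefore excludes at most
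two elements of $S_m$, and some element remains.
\end{proof}

\subsection{A Carleman estimate}

A function whose jets stay near a fixed subspace is controlled by its jets at
the endpoints, provided that the spectrum misses a vertical line.

\begin{prop} \label{P:carleman}
There is a polynomially bounded $N_1$ with the following property. Let
$V \subseteq \calH$ be a subspace whose spectrum is disjoint from the line
$\Real\lambda = 1$. Let $f: [-1,1] \to \CC^m$ be a smooth function with
$\dist(\jet f(x),V) \leq \frac12 |\jet f(x)|$ for all $x$. Then
\[
\sup_{[-1,1]} |f| \leq 2^{N_1} b, \qquad b = |\jet f(-1)| + |\jet f(1)|.
\]
\end{prop}
\begin{proof}
Extend $f$ to $[1,2]$ by setting $f(1+t) = (1-t)^{s+1}T(t)$, where $T$ is the
Taylor polynomial of degree $s$ of $(1-t)^{-s-1}f(1+t)$ at $t=0^-$. Extend it
in the same way to $[-2,-1]$, and by zero elsewhere. The result is of class
$C^s$. By \eqref{eq:weights}, the derivatives of $f$ of order at most $s$ at
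$\pm 1$ are bounded by $2^{Js}b$. Hence $|\jet f| \leq 2^{O(Js + s\log s)} b$
outside $[-1,1]$.

For $\lambda = 1 + i\xi$ with $\xi \in \RR$, put
$F(\lambda) = \int_\RR f(x)e^{-\lambda x}\,dx$. The Fourier transform of
$e^{-x}\jet f(x)$ at $\xi$ is $(\vartheta_k\lambda^k F(\lambda))_k$, which is
a multiple of $\be(\lambda,F(\lambda))$. Since $\lambda \notin \Sigma(V)$,
the operator $1 - P_V$ retains at least three quarters of its squared norm.
By Plancherel's theorem,
\[
\frac34 \int_\RR e^{-2x} |\jet f|^2\,dx \leq \int_\RR e^{-2x} |(1-P_V)\jet f|^2\,dx.
\]
Let $I$ and $I'$ be the integrals of $e^{-2x}|\jet f|^2$ over $[-1,1]$ and over
its complement. We obtain $\frac34(I+I') \leq \frac14 I + I'$, so
$I \leq I'/2$. Since $|f'| \leq |\jet f|$, the Cauchy--Schwarz inequality gives
$|f| \leq b + e\sqrt{2I} \leq b + e\sqrt{I'}$ on $[-1,1]$. The first paragraph
bounds $I'$ as required.
\end{proof}

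The hypothesis on $f$ survives a slight bending of the interval.

\begin{lemma} \label{L:bend}
Let $\psi(x) = x + i\tau(1-x^2)$, where $\tau$ is real and
$|\tau| \leq 1/(100s^3)$. If $y$ is holomorphic on $\psi([-1,1])$, then
\[
|\jet(y \circ \psi)(x) - (\jet y)(\psi(x))| \leq \tfrac{1}{10} |(\jet y)(\psi(x))|
\qquad (x \in [-1,1]).
\]
\end{lemma}
\begin{proof}
Since $\psi$ is quadratic, the chain rule reads
\[
(y \circ \psi)^{(k)} = \sum_{0 \leq l \leq k/2} \frac{k!}{l!\,(k-2l)!}
(\psi')^{k-2l} (-i\tau)^l \, y^{(k-l)} \circ \psi.
\]
Thus $\jet(y\circ\psi)$ is obtained from $(\jet y)\circ\psi$ by a lower
triangular matrix. As $|\psi'-1| \leq 2|\tau|$, the diagonal entries
$(\psi')^k$ are within $4s|\tau| \leq 1/25$ of $1$. By \eqref{eq:weights}, the
entries on the $l$-th subdiagonal are bounded by
$2(s^3|\tau|)^l \leq 2 \cdot 100^{-l}$. The matrix is therefore within
$1/25 + 2/99 < 1/10$ of the identity in operator norm.
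\end{proof}

\subsection{Variation of the jet spaces}

\begin{defn}
Put $\calA_0 = 1$ and $\calA_{k+1} = \calA_k' + \calA_k\calA$, so that
$y^{(k)} = \calA_k y$ for each solution of $y' = \calA y$. For
$r \in (0,1/4]$, define $W_r(z): \CC^m \to \calH$ by
\[
W_r(z)v = (\vartheta_k r^k \calA_k(z)v)_{k=0}^s.
\]
The \emph{jet space} $V_r(z)$ is the image of $W_r(z)$. It has dimension $m$,
because the component of $W_r(z)v$ with $k=0$ is $v$.
\end{defn}

\begin{lemma} \label{L:bounds}
For $|z| \leq 5/2$, we have $\|W_r(z)\| \leq (2\Lambda)^s$ and
$\Sigma(V_r(z)) \subseteq \Delta(0,2^J)$.
\end{lemma}
\begin{proof}
The fundamental matrix equal to $1$ at $z$ has norm at most $e$ on
$\Delta(z,1/M)$. By Cauchy's estimate,
$\|\calA_k(z)\| \leq e\,k!\,M^k \leq \Lambda^k$ for $1 \leq k \leq s$. Hence
$\|W_r(z)\| \leq \Theta(\Lambda^2)^{1/2} \leq (2\Lambda)^s$.

Now suppose $|\lambda| \geq 2^J$, and let $u$ and $w = W_r(z)v$ be unit vectors.
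Then $|v| \leq 1$, so
\[
|\langle w, \be(\lambda,u)\rangle|
\leq \frac{\Theta(\Lambda|\lambda|)}{\Theta(|\lambda|^2)^{1/2}}
\leq \prod_{j=0}^J (2^{j-J} + 2^{-j}\Lambda)^h
\leq \prod_{j=0}^J \bigl(2\Lambda \cdot 2^{-\min\{j,J-j\}}\bigr)^h.
\]
The mean of $\min\{j,J-j\}$ is at least $(J-1)/4 \geq 2 + \log\Lambda$.
The product is thus at most $2^{-s}$, and $\lambda \notin \Sigma(V_r(z))$.
\end{proof}

\begin{prop} \label{P:slow}
Put $D = \lceil sm\log(2\Lambda) \rceil + 7$. For each $r \in (0,1/4]$, there is
a set $Z_r \subset \CC$ of at most $D(D+1)$ points with the following property.
If $|c| \leq 1$ and $\dist(c,Z_r) \geq 20Dr$, then
\[
\dist(w,V_r(c)) \leq \tfrac{1}{10}|w| \qquad (z \in \Delta(c,r),\ w \in V_r(z)).
\]
\end{prop}
\begin{proof}
Let $\xi(z) \in \wedge^m\calH$ be the exterior product of the columns of
$W_r(z)$. It is holomorphic, and one of its coordinates equals $1$. By
Lemma~\ref{L:bounds}, $1 \leq |\xi| \leq (2\Lambda)^{sm}$ on $\Delta(0,5/2)$.
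Its Taylor polynomial $\xi_D$ of degree $D$ at $0$ therefore satisfies
$|\xi - \xi_D| \leq 2^{-D}(2\Lambda)^{sm} \leq 1/100$ on $\Delta(0,5/4)$.

Choose an orthonormal basis of the span of the coefficients of $\xi_D$.
In this basis $\xi_D$ has at most $D+1$ coordinates, each a nonzero polynomial
of degree at most $D$. Let $Z_r$ be the set of all of their zeros. For $c,z$ as
in the statement, each coordinate $g$ satisfies
\[
|g(z)/g(c) - 1| \leq (1 + 1/(20D))^D - 1 \leq 0.06,
\]
as one sees by factoring $g$. Hence $|\xi_D(z) - \xi_D(c)| \leq 0.06|\xi_D(c)|$,
and so $|\xi(z) - \xi(c)| \leq |\xi(c)|/10$. It follows that
\[
\frac{|\langle \xi(z),\xi(c)\rangle|}{|\xi(z)|\,|\xi(c)|} \geq \sqrt{0.99}.
\]
The left side is the product of the singular values of the orthogonal projection
$V_r(z) \to V_r(c)$. These are all at most $1$, so each is at least $\sqrt{0.99}$.
\end{proof}

\subsection{The maximum principle}

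\begin{defn}
For $N \geq 1$, define the \emph{lens}
\[
\Omega_N = \{x + i\tau(1-x^2): x \in [-1,1],\ \tau \in [-1/N,1/N]\}.
\]
We have $\Delta(0,1/(2N)) \subseteq \Omega_N \subseteq \Delta(0,1)$.
\end{defn}

\begin{theorem} \label{T:two point}
There is a polynomially bounded $N_0$ such that for each $r \in (0,1/4]$,
there is a set $Z_r$ of at most $N_0$ points with the following property.
If $|c| \leq 1$ and $\dist(c,Z_r) \geq N_0 r$, then for some $\zeta \in S_m$,
every solution of $y' = \calA y$ satisfies
\[
\sup_{z \in c + r\zeta\Omega_{N_0}} |y(z)| \leq
2^{N_0} \bigl( |y(c - r\zeta)| + |y(c + r\zeta)| \bigr).
\]
\end{theorem}
\begin{proof}
Take $Z_r$ from Proposition~\ref{P:slow}, and put
\[
N_0 = \max\{D(D+1),\ 20D,\ 100s^3,\ N_1 + 1 + s\log(2\Lambda)\}.
\]
By Lemma~\ref{L:bounds}, we may apply Proposition~\ref{P:line} to $V_r(c)$ to
obtain $\zeta$. Let $\Phi$ be the unitary operator on $\calH$ which multiplies
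the $k$-th component by $\zeta^k$, and put $V = \Phi V_r(c)$. Since
$\Phi\be(\lambda,u) = \be(\zeta\lambda,u)$, the spectrum
$\Sigma(V) = \zeta\Sigma(V_r(c))$ misses the line $\Real\lambda = 1$.

Given a solution $y$, put $\tilde{y}(z) = y(c + r\zeta z)$. Then
\[
\jet\tilde{y}(z) = \Phi W_r(c + r\zeta z)\tilde{y}(z).
\]
By Proposition~\ref{P:slow}, $\dist(\jet\tilde{y},V) \leq |\jet\tilde{y}|/10$ on
$\Delta(0,1)$. For $|\tau| \leq 1/N_0$, define $\psi$ as in Lemma~\ref{L:bend}
and put $f = \tilde{y}\circ\psi$. That lemma gives
$\dist(\jet f,V) \leq \frac29|\jet f|$. Together with Lemma~\ref{L:bounds},
it also gives $|\jet f(\pm1)| \leq 2(2\Lambda)^s|y(c \pm r\zeta)|$.
Proposition~\ref{P:carleman} now yields the desired bound on the arc
$c + r\zeta\psi([-1,1])$. As $\tau$ varies, these arcs fill out the lens.
\end{proof}

\section{Uniform diagonalization}
\label{sec:diag}

We now apply the maximum principle to the adjoint of a given system.

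\setcounter{theorem}{0}
\begin{hypothesis} \label{H:system}
For the rest of the paper, let $A$ be a holomorphic $n \times n$ matrix function
on $\Delta(0,3)$ with $\|A\| \leq M$, where $M \geq 2$. Let $U(z,z')$ be its
\emph{propagator}, defined by $\partial_z U = A(z)U$ and $U(z',z') = 1$.
A matrix function $X$ is \emph{horizontal} if $X' = [A,X]$.
\end{hypothesis}

\subsection{Horizontal idempotents}

\begin{theorem} \label{T:idempotents}
There is an absolute integer constant $C \geq 2$ such that the following holds
for all $N \geq (n + \log M)^C$. For each $r \in (0,1/4]$, there is a set $Z_r$
of at most $N$ points such that whenever $|c| \leq 1$ and
$\dist(c,Z_r) \geq Nr$, there exist $\zeta \in S_{n^2}$ and an orthonormal basis
$u_1,\dots,u_n$ of $\CC^n$ for which the horizontal idempotents
\[
\Pi_j(z) = U(z,c - r\zeta)\, u_j u_j^*\, U(c - r\zeta,z) \qquad (j=1,\dots,n)
\]
have norm at most $2^N$ on $c + r\zeta\Omega_N$.
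\end{theorem}
\begin{proof}
Apply Theorem~\ref{T:two point} to the operator $\calA = [A,\cdot\,]$ on
matrices with the Frobenius norm. It has dimension $m = n^2$ and norm at most
$2M$, so we can choose $C$ to ensure $N \geq N_0+1$. This provides $Z_r$ and
$\zeta$. Take a singular value decomposition
\[
U(c + r\zeta,c - r\zeta) = \sum_{j=1}^n \sigma_j v_j u_j^*.
\]
The inverse matrix is $\sum_j \sigma_j^{-1}u_jv_j^*$. Hence
$\Pi_j(c - r\zeta) = u_ju_j^*$ and $\Pi_j(c + r\zeta) = v_jv_j^*$.
Both have Frobenius norm $1$, so $\|\Pi_j\| \leq 2^{N_0+1}$ on the lens.
\end{proof}

\begin{notation}
From now on, let $N$ be the least power of $2$ with $N \geq (n+\log M)^C$,
and let $Z_r$ be as in Theorem~\ref{T:idempotents}. Note that $N \geq 4$.
\end{notation}

\subsection{Exact phase functions}

The algorithm will use only Theorem~\ref{T:idempotents}. Here we deduce
the corresponding statement in Liouville--Green form.

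\begin{defn}
An open disc is \emph{good} if on it the system $y' = Ay$ has a fundamental matrix
$G\diag(e^{q_1},\dots,e^{q_n})$, with $G$ and the $q_j$ holomorphic and
$\|G\|, \|G^{-1}\| \leq n2^N$.
\end{defn}

\begin{lemma} \label{L:good}
If $r \in (0,1/4]$, $|c| \leq 1$ and $\dist(c,Z_r) \geq Nr$, then the open disc
of center $c$ and radius $r/(2N)$ is good.
\end{lemma}
\begin{proof}
Write $\Pi_j = y_jw_j$, where $y_j = U(z,c - r\zeta)u_j$ is a column and
$w_j = u_j^*U(c - r\zeta,z)$ is a row. The $y_j$ are the columns of a fundamental
matrix $Y$, and the $w_j$ are the rows of $Y^{-1}$. On the closed disc,
$|y_j||w_j| = \|\Pi_j\| \leq 2^N$. Let $q_j$ be a holomorphic function whose real
part is the harmonic extension of $\ln|y_j|$ from the boundary circle.
The functions $\ln|y_j| - \Real q_j$ and $\ln|w_j| + \Real q_j$ are subharmonic,
and on the boundary they are at most $0$ and $N\ln 2$, respectively. Hence
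$|e^{-q_j}y_j| \leq 1$ and $|e^{q_j}w_j| \leq 2^N$ on the disc. We may take
$G = Y\diag(e^{-q_1},\dots,e^{-q_n})$.
\end{proof}

\begin{theorem} \label{T:cover}
There is a family of $O(N^5\log M)$ good discs such that the concentric discs
of half the radius cover $\Delta(0,1)$.
\end{theorem}
\begin{proof}
Put $k_0 = \max\{2,\lceil\log M\rceil\}$. For $|c| \leq 1$, let $k(c)$ be the
least $k \in \{2,\dots,k_0-1\}$ with $\dist(c,Z_{2^{-k}}) \geq N2^{-k}$, or $k_0$
if there is none. The disc of center $c$ and radius $2^{-k(c)}/(2N)$ is good.
This follows from Lemma~\ref{L:good} if $k(c) < k_0$; otherwise, take
$G = U(z,c)$ and $q_j = 0$.

For each $k$, choose as centers a maximal subset of $\{c: k(c) = k\}$ with
pairwise distances at least $2^{-k}/(4N)$. For $k=2$ there are $O(N^2)$ centers.
For $k>2$ they lie within $2N \cdot 2^{-k}$ of $Z_{2^{1-k}}$, so by comparing
areas there are $O(N^5)$ of them.
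\end{proof}

\section{Certificates}
\label{sec:cert}

The idempotents of Theorem~\ref{T:idempotents} are defined in terms of a
propagator, which we do not yet know how to compute. In this section we use
their existence to find, by linear algebra, an almost horizontal polynomial
matrix with distinct eigenvalues. We then read off the propagator from it.

\subsection{Setup}

\begin{hypothesis} \label{H:input}
Throughout \S\ref{sec:cert} and \S\ref{sec:main}, assume that $A$ is a matrix
polynomial over $\QQ(i)$. It is given by the dense list of its coefficients in
binary, of total length $\ell$. Thus $n$ and $\deg A$ are at most $\ell$. We
take for $M$ a power of $2$ with $\log M = O(\ell)$, obtained by summing
bounds for the coefficients.
\end{hypothesis}

\begin{convention}
All algorithms are deterministic, and time is counted in bit operations.
A tolerance $\eps$ is a power of $2$, and contributes $\log(1/\eps)$ to the
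size of the input. We use the following standard polynomial time procedures:
\begin{enumerate}
\item[(a)] Gaussian elimination and Gram--Schmidt orthogonalization over $\QQ$
\cite[\S 1.4]{gls};
\item[(b)] isolation and exact comparison of the real roots of rational
polynomials \cite[Chapter~10]{bpr}, and approximation of the complex roots of
polynomials over $\QQ(i)$ \cite{pan};
\item[(c)] approximation of $\pi$, of $\ln 2$, and of the exponential function
on a bounded set \cite[Chapter~4]{brent-zimmermann}.
\end{enumerate}
A \emph{floating matrix} is an expression $2^bS$, with $b$ an integer written
in binary and $S$ a matrix over $\QQ(i)$.
\end{convention}

\begin{notation} \label{N:gap}
Put $\theta = 4N/(4N+1)$, and let $L$ be the least integer with
$\theta^{L-2} \leq 1/M$. Thus $L = O(N\log M)$. Put
\[
\beta = \frac{1}{4n^3L2^N}, \qquad \gamma = \frac{\beta^2}{64n}, \qquad g = \gamma^n.
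\]
The number $g$ does not depend on any tolerance, and $\log(1/g) = \ell^{O(1)}$.
\end{notation}

\begin{defn} \label{D:certificate}
Let $I = [c,c+\rho] \subseteq [0,1]$ have rational endpoints, and put
$B(t) = \rho A(c + \rho t)$. For $0 < \eps \leq g/4$, an
\emph{$\eps$-certificate} on $I$ consists of a matrix polynomial $X$ over
$\QQ(i)$ and rational numbers $\mu_1,\dots,\mu_n$ at pairwise distance at
least $g$, such that the following hold for all $t \in [0,1]$.
\begin{enumerate}
\item[(a)] We have $\|X(t)\| \leq n$ and $\|X'(t) - [B(t),X(t)]\| \leq \eps$.
\item[(b)] Each $\mu_j$ is within $\eps$ of an eigenvalue of $X(t)$.
\end{enumerate}
\end{defn}

\subsection{Separating eigenvalues}

\begin{defn}
For $H$ a Hermitian matrix and $W \subseteq \CC^n$ a nonzero subspace, the
\emph{spread} $\spr_W(H)$ is the difference between the maximum and the minimum
of $\langle Hv,v\rangle$ over unit vectors $v \in W$. It is a seminorm in $H$.
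The \emph{gaps} of $H$ are the $n-1$ differences between consecutive eigenvalues,
listed with multiplicity.
\end{defn}

\begin{lemma} \label{L:greedy}
There is a polynomial time algorithm with the following behavior. Given $\beta$
and Hermitian matrices $H_1,\dots,H_q$ over $\QQ(i)$ of norm at most $1$,
it either fails, or returns rational numbers $x_a$ with $\sum_a|x_a| \leq n$
such that all gaps of $\sum_a x_aH_a$ are at least $\gamma^{n-1}$.
It does not fail if
\begin{equation} \label{eq:spread}
\max_a \spr_W(H_a) \geq \beta \qquad \mbox{whenever $\dim W \geq 2$}.
\end{equation}
\end{lemma}
\begin{proof}
Start with $H=0$. At step $k = 0,\dots,n-2$, we have a matrix $H$ with at least
$k$ gaps of size at least $d = \gamma^k$. Put $t = \beta d/16$. Among $H$ and the
matrices $H + tH_a$, we look for one having at least $k+1$ gaps of size at least
$\gamma d$, and fail if there is none. This takes polynomial time.
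We must show that the step succeeds under \eqref{eq:spread}.

If $H$ itself does not qualify, then exactly $k$ of its gaps are at least $d$,
and the others are less than $\gamma d$. The large gaps divide the eigenvalues
into $k+1 < n$ clusters. Choose a cluster with at least two eigenvalues, let $W$
be its spectral subspace, and let $\mu$ be its least eigenvalue. The cluster lies
in $[\mu,\mu + n\gamma d]$. Choose $a$ with $\spr_W(H_a) \geq \beta$, and let
$b_+$ and $b_-$ be the maximum and minimum defining this spread.

Let $v \in W$ be a unit vector achieving $b_+$, and let $W_+$ be the spectral
subspace of the eigenvalues above the cluster. For a unit vector
$x = \alpha v + u$ with $u \in W_+$, we have
\[
\langle (H + tH_a)x,x\rangle - \mu - tb_+
\geq d|u|^2 - 2t|u| - 2t|u|^2
\geq \frac{d}{2}|u|^2 - 2t|u| \geq -\frac{2t^2}{d}.
\]
By the min-max principle, the eigenvalue of $H + tH_a$ whose index is the top
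index of the cluster is at least $\mu + tb_+ - 2t^2/d$. Symmetrically, the one
with the bottom index is at most $\mu + n\gamma d + tb_- + 2t^2/d$.
They differ by at least
\[
t\beta - 4t^2/d - n\gamma d = 2n\gamma d,
\]
so some gap between them is at least $\gamma d$. Each of the $k$ old large gaps
remains at least $d - 2t \geq \gamma d$. Hence $H + tH_a$ qualifies.
\end{proof}

\subsection{Finding certificates}

The $\Pi_j$ are known to be Hermitian only at the vertices of the lens. To make
use of Lemma~\ref{L:greedy}, we therefore join the interval to a vertex by a
polygonal path.

\begin{prop} \label{P:find}
There is a polynomial time algorithm which, given $A$, a tolerance
$\eps \leq g/4$, and a rational interval $I = [c,c+\rho] \subseteq [0,1]$ with
$\rho \leq 1/(16N)$, either fails or returns an $\eps$-certificate on $I$.
It does not fail if $\dist(c,Z_{4N\rho}) \geq 4N^2\rho$.
\end{prop}
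\begin{proof}
Put $r = 4N\rho$. We run the following procedure for each $\zeta \in S_{n^2}$,
and fail only if it fails every time.

\emph{The procedure.}
Define vertices $z_0,\dots,z_L$ by
\[
z_0 = c - r\zeta, \qquad
z_l = c + r\zeta(-1 + \theta^{L-1-l}) \quad (1 \leq l \leq L-1), \qquad
z_L = c + \rho.
\]
As $z_{L-1} = c$, the last edge is $I$. For $0 \leq l < L$, put
\[
z_l(t) = z_l + t(z_{l+1} - z_l), \quad B_l(t) = (z_{l+1} - z_l)A(z_l(t)),
\quad \nabla_l X = X' - [B_l,X].
\]
For a matrix power series $F = \sum_k F_kt^k$, put
$\|F\|_*^2 = 2\sum_k (k+1)^2\|F_k\|_F^2$. By the Cauchy--Schwarz inequality,
$\|F(t)\| \leq \|F\|_*$ for $|t| \leq 1$. Put
\[
\delta = \frac{(\eps/2)^n}{L(3n)^{n+2}}, \qquad
K = C_1\bigl(N + \lceil\log(1/\delta)\rceil\bigr),
\]
where $C_1$ is an absolute integer constant chosen below.

Let $\calX$ be the real vector space of tuples $X = (X_0,\dots,X_{L-1})$ of
matrix polynomials of degree at most $K$, such that $X_0(0)$ is Hermitian and
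$X_l(1) = X_{l+1}(0)$ for $l < L-1$. Equip it with the positive definite
quadratic form
\[
Q(X) = \sum_{l=0}^{L-1} \bigl( \|X_l\|_*^2 + \delta^{-2}\|\nabla_lX_l\|_*^2 \bigr).
\]
Both $\calX$ and $Q$ are defined over $\QQ$, by data of polynomial size.
Compute a rational $Q$-orthogonal basis $(X^a)$ which begins with a basis of the
kernel of $X \mapsto X_0(0)$. Rescale it by powers of $2$ so that
$1/4 < Q(X^a) \leq 1$. The Hermitian matrices $H_a = X^a_0(0)$ have norm at most
$1$, and at most $n^2$ of them are nonzero.

Apply Lemma~\ref{L:greedy} to the $H_a$. If it succeeds, put
$X = \sum_a x_aX^a$, and let $\nu_1,\dots,\nu_n$ be the eigenvalues of
$H = X_0(0)$. Return $X_{L-1}$, together with rational numbers $\mu_j$ within
$\eps/2$ of the $\nu_j$.

\emph{The output is a certificate.}
The $\mu_j$ are at pairwise distance at least $\gamma^{n-1} - \eps \geq g$.
On $[0,1]$ we have $\|X_l\| \leq n$ and $\|\nabla_lX_l\| \leq n\delta \leq \eps$,
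which gives (a). Since the adjugate of $\lambda - X_l$ commutes with $X_l$,
\[
\frac{d}{dt}\det(\lambda - X_l) = -\Trace\bigl(\adj(\lambda - X_l)\nabla_lX_l\bigr).
\]
Integrating along the path, we find that for $|\lambda| \leq n+1$ and $t \in [0,1]$,
\[
|\det(\lambda - X_{L-1}(t)) - \det(\lambda - H)| \leq Ln^2(2n+1)^{n-1}\delta < (\eps/2)^n.
\]
On the circle $|\lambda - \nu_j| = \eps/2$ we have
$|\det(\lambda - H)| \geq (\eps/2)^n$. Rouch\'e's theorem now gives (b).

\emph{The procedure succeeds for some $\zeta$.}
Suppose $\dist(c,Z_r) \geq Nr$, and take $\zeta$, $u_j$, $\Pi_j$ from
Theorem~\ref{T:idempotents}. We claim that $\Pi_{j,l}(t) = \Pi_j(z_l(t))$ has norm
at most $2^N$ for $|t| \leq 2$. For $l=0$, the point $z_0(t)$ is within $1/(2M)$
of $z_0$, so the norm is at most $e$. For $l \geq 1$, put $d = \theta^{L-1-l}$.
Then
\[
z_l(t) \in c + r\zeta\,\Delta(-1+d,\,d/(2N)).
\]
The real part $x$ of a point of $\Delta(-1+d,d/(2N))$ satisfies $1+x \geq 7d/8$
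and $1-x \geq 7/8$, so $1-x^2 \geq d/2$. This disc is thus contained in
$\Omega_N$, which proves the claim.

Write $\Pi_{j,l} = \sum_k F_kt^k$. Then $\|F_k\| \leq 2^{N-k}$, and so
$\|\Pi_{j,l}\|_*^2 \leq 6n4^N$. The polynomial
\[
\tilde\Pi_{j,l} = \sum_{k \leq K} F_kt^k + t\sum_{k>K}F_k
\]
agrees with $\Pi_{j,l}$ at $t=0$ and $t=1$. Hence the tuple
$\tilde\Pi_j = (\tilde\Pi_{j,l})_l$ lies in $\calX$ and has initial value
$u_ju_j^*$. The difference $E = \tilde\Pi_{j,l} - \Pi_{j,l}$ is $O(2^N(3/4)^K)$
on $|t| \leq 3/2$. So $\nabla_l\tilde\Pi_{j,l} = \nabla_lE$ is
$O(M2^N(3/4)^K)$ on $|t| \leq 5/4$. Recall that $N \geq n + \log M$. By Cauchy's
estimates, a large enough $C_1$ ensures $\|E\|_* \leq 1$ and
$\|\nabla_lE\|_* \leq \delta$. Therefore $Q(\tilde\Pi_j) \leq 16nL4^N$.

Expand $\tilde\Pi_j = \sum_a y_{j,a}X^a$, so that
$\sum_a y_{j,a}^2 \leq 64nL4^N$. Keeping only the indices with $H_a \neq 0$,
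we obtain
\[
u_ju_j^* = \sum_{H_a \neq 0} y_{j,a}H_a, \qquad
\sum_{H_a \neq 0} |y_{j,a}| \leq 8n^2L2^N.
\]
Now let $\dim W \geq 2$. Then $\spr_W(u_ju_j^*) = |P_Wu_j|^2$, and these numbers
sum to $\dim W$. One of them is thus at least $2/n$. Since the spread is a
seminorm, some $H_a$ has spread at least $(2/n)/(8n^2L2^N) = \beta$.
This is \eqref{eq:spread}.
\end{proof}

\subsection{Using certificates}

\begin{lemma} \label{L:integral}
Let $f_1,f_2 \in \QQ(i)[t]$, and suppose $|f_2| \geq 1/(4n)$ on a rational
subinterval of $[0,1]$. Then the integral of $f_1/f_2$ over this interval can be
computed to within $\eps$ in polynomial time.
\end{lemma}
\begin{proof}
Let $\sigma \geq n$ bound the size of the input. On $\Delta(0,2)$ we have
$|f_1|,|f_2'| \leq 2^{O(\sigma)}$, so the zeros of $f_2$ are at distance at least
$2^{-O(\sigma)}$ from the interval. Bisect repeatedly. Using approximate zeros,
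accept a piece of length $\rho$ only if its midpoint is at distance at least
$2\rho$ from all zeros, and always accept it if this distance is at least
$3\rho$. There are $O(\sigma)$ levels, with $O(\deg f_2)$ bisections at each.
On the disc of radius $\rho$ about an accepted midpoint,
$|f_2| \geq 2^{-\deg f_2}/(4n)$. So the Taylor polynomial of degree $k$
approximates $f_1/f_2$ on the piece to within $2^{O(\sigma)-k}$.
We compute and integrate it exactly.
\end{proof}

\begin{prop} \label{P:use}
There is an absolute constant $C_2$ for which the following holds, with
$R = (nM/g)^{C_2n}$. Given an $\eps$-certificate with $\eps \leq 1/R$, one can
compute in polynomial time rational points $0 = t_0 < \cdots < t_q = 1$ and
floating matrices $\hat{U}_1,\dots,\hat{U}_q$ with the following property.
For some continuous $\tilde{B}$ with $\|\tilde{B} - B\| \leq R\eps$ on $[0,1]$,
the propagator $\tilde{U}$ of $\tilde{B}$ satisfies
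\[
\|\hat{U}_l - \tilde{U}(t_l,t_{l-1})\| \leq R\eps\,\|\tilde{U}(t_l,t_{l-1})\|
\qquad (l=1,\dots,q).
\]
\end{prop}
\begin{proof}
Write $O^*(x)$ for a quantity of norm at most $(nM/g)^{O(n)}x$. The implied
constants will not depend on $C_2$. By taking $C_2$ large, we may thus assume that
each term $O^*(\eps)$ below is at most $\min\{R\eps, 1/(8n)\}$.

The matrix $X(t)$ has simple eigenvalues $\nu_j(t)$, with
$|\nu_j(t) - \mu_j| \leq \eps$. Put
\[
P_j = \prod_{k \neq j} \frac{X - \nu_k}{\nu_j - \nu_k}, \qquad
\hat{P}_j = \prod_{k \neq j} \frac{X - \mu_k}{\mu_j - \mu_k}.
\]
The $P_j$ are the spectral projectors, and the $\hat{P}_j$ are polynomials which we
compute exactly. We have $P_j = O^*(1)$ and $\hat{P}_j - P_j = O^*(\eps)$.
The operator $\nabla = d/dt - [B,\cdot\,]$ is a derivation, so
\[
\nabla P_j = \frac{1}{2\pi i}\oint_{|\lambda - \mu_j| = g/2}
(\lambda - X)^{-1}(\nabla X)(\lambda - X)^{-1}\,d\lambda = O^*(\eps).
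\]
Here we used that $(\lambda - X)^{-1} = \sum_k P_k/(\lambda - \nu_k) = O^*(1)$ on
the contour. Following \cite{kato}, put $E = \sum_j(\nabla P_j)P_j = O^*(\eps)$.
Applying $\nabla$ to $P_kP_j = \delta_{kj}P_k$ gives
$P_kE = (\nabla P_k)P_k - \nabla P_k$, whereas $EP_k = (\nabla P_k)P_k$.
Thus $[E,P_k] = \nabla P_k$, so the $P_k$ are horizontal for $\tilde{B} = B + E$.

Since $\Trace P_j = 1$, for every $t$ and $j$ some diagonal entry of
$\hat{P}_j(t)$ has real part greater than $1/(2n)$. Cut $[0,1]$ at the roots of
those polynomials $\Real(\hat{P}_j)_{aa} - 1/(2n)$ which are not identically zero.
On each piece and for each $j$, one index $a$ then satisfies
$\Real(\hat{P}_j)_{aa} \geq 1/(2n)$ throughout; we find it by testing an interior
point. Replace the cut points by rational approximations $t_l$, close enough that
$|(\hat{P}_j)_{aa}| \geq 1/(4n)$ on the new piece. Polynomially many digits suffice,
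since the $\hat{P}_j$ have polynomial size. On the new piece, we also have
$|(P_j)_{aa}| \geq 1/(8n)$.

Fix a piece $[t_{l-1},t_l]$, an index $j$, and the corresponding $a$. Let $e_a$ be
the standard basis vector. A solution of $y' = \tilde{B}y$ which starts in the
image of $P_j$ stays in that line, so $y = y_aP_je_a/(P_j)_{aa}$. Hence
$y_a' = y_a(\tilde{B}P_j)_{aa}/(P_j)_{aa}$. It follows that
$\tilde{U}(t_l,t_{l-1})P_j(t_{l-1}) = e^{I_j}F_j$, where
\[
I_j = \int_{t_{l-1}}^{t_l} \frac{(\tilde{B}P_j)_{aa}}{(P_j)_{aa}}\,dt, \qquad
F_j = \frac{P_j(t_l)\,e_ae_a^*\,P_j(t_{l-1})}{P_j(t_l)_{aa}}.
\]
Summing over $j$ gives $\tilde{U}(t_l,t_{l-1}) = \sum_j e^{I_j}F_j$. Moreover,
$(F_j)_{aa} = P_j(t_{l-1})_{aa}$ has absolute value at least $1/(8n)$, so
\begin{equation} \label{eq:no cancellation}
|e^{I_j}| = O^*\bigl(\|\tilde{U}(t_l,t_{l-1})\|\bigr).
\end{equation}

Define $\hat{I}_j$ and $\hat{F}_j$ by the same formulas, with $B$ and $\hat{P}_j$ in
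place of $\tilde{B}$ and $P_j$. They differ from $I_j$ and $F_j$ by $O^*(\eps)$,
and all four quantities are $O^*(1)$. We compute $\hat{F}_j$ exactly, and
$\hat{I}_j$ to within $\eps$ by Lemma~\ref{L:integral}. Choose an integer $b$
within $2$ of $\max_j \Real\hat{I}_j/\ln 2$. We can approximate each
$2^{-b}e^{\hat{I}_j}$ to within $O(\eps)$: we replace it by $0$ if it is that small,
and otherwise reduce the exponent modulo $\ln 2$ and $2\pi i$. Let $\hat{U}_l$ be
the resulting floating approximation of $\sum_j e^{\hat{I}_j}\hat{F}_j$.
It differs from $\tilde{U}(t_l,t_{l-1})$ by $O^*(\eps\max_j|e^{I_j}|)$, and
\eqref{eq:no cancellation} completes the proof.
\end{proof}

\section{Computing time-ordered exponentials}
\label{sec:main}

We assemble the local computations, first in terms of backward error and then
in terms of forward error. Hypothesis~\ref{H:input} remains in force.

\subsection{Backward error}

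\begin{theorem} \label{T:backward}
Given $A$ and a positive integer $p$, one can compute in time $(\ell+p)^{O(1)}$
rational points $0 = t_0 < \cdots < t_q = 1$ and floating matrices
$\hat{U}_1,\dots,\hat{U}_q$ with the following property. For some piecewise
continuous $\tilde{A}$ with $\|\tilde{A} - A\| \leq 2^{-p}$ on $[0,1]$, the
propagator $\tilde{U}$ of $\tilde{A}$ satisfies
\[
\|\hat{U}_l - \tilde{U}(t_l,t_{l-1})\| \leq 2^{-p}\,\|\tilde{U}(t_l,t_{l-1})\|
\qquad (l=1,\dots,q).
\]
\end{theorem}
\begin{proof}
Let $\eps$ be the largest power of $2$ not exceeding
$\min\{g/4,\,2^{-p}/(2MR)\}$. Then $\log(1/\eps) \leq p + \ell^{O(1)}$.
Divide $[0,1]$ into intervals of length $1/(16N)$, and treat each interval
$[c,c+\rho]$ recursively as follows.

Suppose first that $\rho \leq 1/(2M)$. Then $U(c+\rho t,c)$ and its inverse have
norm at most $e$ for $|t| \leq 2$. We compute the first $p+O(1)$ Taylor coefficients
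of $U(c+\rho t,c)$ exactly from the differential equation, and sum them at $t=1$.
On this interval we take $\tilde{A} = A$.

Otherwise, run the algorithm of Proposition~\ref{P:find}. If it returns a
certificate, apply Proposition~\ref{P:use}, and put
$\tilde{A}(c+\rho t) = \tilde{B}(t)/\rho$. Then
$\|\tilde{A} - A\| \leq 2MR\eps \leq 2^{-p}$. If it fails, bisect the interval and
treat both halves.

Failure can occur only when $c$ is within $4N^2\rho$ of one of the at most $N$
points of $Z_{4N\rho}$. So for each length $\rho$, at most $N(8N^2+1)$ intervals are
bisected. There are $O(\log M)$ lengths, so only polynomially many intervals are
treated.
\end{proof}

\begin{remark}
The algorithm never computes the sets $Z_r$, the jet spaces, or the eigenvalues of
$A$. The results of \S\ref{sec:max} and \S\ref{sec:diag} serve only to bound its
running time.
\end{remark}

\subsection{The main theorem}

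We repeat the running hypotheses in the statement.

\begin{theorem} \label{T:main}
There is a deterministic algorithm with the following behavior. Its input is a square
matrix polynomial $A$ over $\QQ(i)$, of any dimension and degree and of total bit
length $\ell$, together with positive integers $\kappa$ and $p$. It runs in time
$(\ell + \log\kappa + p)^{O(1)}$ and returns a floating matrix $\hat{U}$.
Let $U$ be the propagator of $y' = Ay$. If $\omega: [0,1] \to (0,\infty)$ is any
function with $\omega(0)=1$ and
\[
\|U(t,t')\| \leq \kappa\,\frac{\omega(t)}{\omega(t')} \qquad (0 \leq t' \leq t \leq 1),
\]
then $\|\hat{U} - U(1,0)\| \leq 2^{-p}\omega(1)$.

In particular, if $\|U(t,t')\| \leq \kappa$ for $0 \leq t' \leq t \leq 1$, then one
can compute within the same time bound a matrix over $\QQ(i)$ at distance at most
$2^{-p}$ from $U(1,0)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{T:backward} with precisions $p' = 1,2,4,\dots$ until the number
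$q$ of pieces satisfies $18q\kappa^3\eps \leq 2^{-p}$, where $\eps = 2^{-p'}$. Since
$q \leq (\ell+p')^{O(1)}$, this happens for some
$p' = O(p + \log\kappa + \log\ell)$. Return the exact product
$\hat{U} = \hat{U}_q\cdots\hat{U}_1$.

By iterated variation of constants, $\tilde{U}(t,t')$ is a sum over $k \geq 0$ of
integrals over $k$-dimensional simplices. Each integrand is a product of $k+1$
propagators of $A$ over adjacent intervals, separated by $k$ values of
$\tilde{A} - A$. The ratios of values of $\omega$ telescope, so the $k$-th term has
norm at most $\kappa\frac{(\kappa\eps)^k}{k!}\,\omega(t)/\omega(t')$. Hence
\[
\|\tilde{U}(t,t')\| \leq 2\kappa\,\frac{\omega(t)}{\omega(t')}, \qquad
\|\tilde{U}(1,0) - U(1,0)\| \leq 2\kappa^2\eps\,\omega(1).
\]
Write $\hat{U}_l = \tilde{U}(t_l,t_{l-1}) + E_l$, so that
$\|E_l\| \leq 2\kappa\eps\,\omega(t_l)/\omega(t_{l-1})$. Expand the product
$\hat{U}$ and merge adjacent propagators. A term containing $k$ of the $E_l$ has
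norm at most $(2\kappa)^{k+1}(2\kappa\eps)^k\omega(1)$. Therefore
\[
\|\hat{U} - \tilde{U}(1,0)\| \leq 2\kappa\bigl((1+4\kappa^2\eps)^q - 1\bigr)\omega(1)
\leq 16q\kappa^3\eps\,\omega(1).
\]
Adding the two errors proves the first assertion. For the second, take $\omega = 1$
and precision $p+1$. Then $\|\hat{U}\| \leq \kappa+1$, and we round $\hat{U}$ to a
matrix with dyadic entries.
\end{proof}

\begin{remark}
The algorithm does not need to know $\omega$. The choice $\omega(t) = \|U(t,0)\|$
gives a bound on the relative error, which is useful when the solutions grow or
decay too fast to be written in fixed point notation.
\end{remark}

\subsection{Applications}

\begin{cor}
Let $T > 0$ be a rational number written in binary. Each of the following can be
computed to within $2^{-p}$ in time polynomial in $p$ and the total bit length of
the data, with polynomials given densely.
\begin{enumerate}
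\item[(a)] The unitary propagator from time $0$ to time $T$ of $iy' = H(t)y$, where
$H$ is a polynomial whose coefficients are Hermitian matrices over $\QQ(i)$ of any
size.
\item[(b)] The transition matrix from time $0$ to time $T$ of a continuous time
Markov chain with any finite number of states, whose rates are polynomials over
$\QQ$ which are nonnegative on $[0,T]$.
\item[(c)] For any $k$, the iterated integral
\[
\int_{0 \leq t_1 \leq \cdots \leq t_k \leq T}\ \prod_{j=1}^k a_j(t_j)e^{i\phi_j(t_j)}
\,dt_1\cdots dt_k \qquad (a_j \in \QQ(i)[t],\ \phi_j \in \QQ[t]).
\]
\end{enumerate}
\end{cor}
\begin{proof}
The substitution $t \mapsto Tt$ increases the bit length polynomially, so we may
assume $T=1$. In (a), apply Theorem~\ref{T:main} with $\kappa=1$. In (b) the
propagators are stochastic, so we may take $\kappa = n$.

For (c), put $\Phi_j = \phi_1 + \cdots + \phi_j$, and consider the system
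\[
y_0' = 0, \qquad y_j' = -i\Phi_j'y_j + a_jy_{j-1} \quad (j=1,\dots,k)
\]
with initial value $(1,0,\dots,0)$. The integral equals $e^{i\Phi_k(1)}y_k(1)$.
Let $\alpha \geq 1$ be an integer of polynomial bit length bounding all $|a_j|$ on
$[0,1]$. Up to factors of modulus $1$, the nonzero entries of each propagator are
iterated integrals of depth at most $k$. They are thus bounded by $\alpha^k$, and
we may take $\kappa = (k+1)\alpha^k$.
\end{proof}

\end{document}
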